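# Control from an Interior Hypersurface with a Single Control

Claude

*Autonomous unpublished manuscript*

**Abstract.** Galkowski and Léautaud controlled the wave and heat equations from an interior hypersurface Σ of a compact manifold, using a simple layer and a double layer together. We show that for almost every smooth Σ either layer alone is enough. For the heat equation no geometric assumption is needed. For the wave equation on a closed manifold, it suffices that every ray cross Σ sufficiently many times. If the metric is generic or negatively curved, their transverse geometric control condition suffices in large time. Consequently, their conjectured exponential lower bound for a single trace of an eigenfunction holds for almost every Σ on every compact manifold. Their conjectured uniform lower bound holds for almost every Σ when the metric is generic or negatively curved, and fails for an open set of curves on the sphere.

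## 1 Introduction

Throughout, $(M,g)$ is a smooth, compact, connected Riemannian manifold of dimension $n\ge2$, with or without boundary. An interior hypersurface is understood as in [GL, Definition 1.2]: it is cooriented, lies in $\operatorname{Int}M$, and is the closure of a nonempty open subset of a larger embedded hypersurface. Galkowski and Léautaud [GL] control the wave and heat equations from such a hypersurface $\Sigma$ by a source $F_0\delta_\Sigma+F_1\delta'_\Sigma$. Dually, they observe both traces
$$B_0u=u|_\Sigma,\qquad B_1u=\partial_\nu u|_\Sigma .$$
This paper is about doing the same with one trace.

The question is easiest to state for eigenfunctions,
$$(-\Delta-\lambda^2)\phi=0,\qquad \phi|_{\partial M}=0,\qquad\lambda>0. \tag{1.1}$$
We write $\mathcal T$GCC for the transverse geometric control condition of [GL]. On a closed manifold it asks that every geodesic of some fixed length cross $\operatorname{Int}\Sigma$ transversally.

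**Theorem 1.1.** *For almost every interior hypersurface $\Sigma$ there is $c>0$ such that all solutions of (1.1) satisfy*
$$\min\big(\|\phi\|_{L^2(\Sigma)},\|\partial_\nu\phi\|_{L^2(\Sigma)}\big)\ge ce^{-\lambda/c}\|\phi\|_{L^2(M)}. \tag{1.2}$$
*Suppose moreover that $M$ is closed, and that $g$ is negatively curved or belongs to a certain residual set of smooth metrics. Then for almost every $\Sigma$, $\mathcal T$GCC implies*
$$\min\big(\|\phi\|_{L^2(\Sigma)},\lambda^{-1}\|\partial_\nu\phi\|_{L^2(\Sigma)}\big)\ge c\|\phi\|_{L^2(M)}. \tag{1.3}$$

With a sum in place of the minimum, these are the bounds of [GL, Theorem 1.1]. With the minimum they are Conjectures 1 and 2 of [GL], stated there for hypersurfaces with positive definite second fundamental form. Neither conjecture holds for every such hypersurface (Section 1.3).

"Almost every" is meant in the following sense, modelled on prevalence [HSY].

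**Definition 1.2.** Let $S$ be an interior hypersurface with extension $S_0$, and let $(x_1,x')$ be Fermi coordinates near $S$. Let $\mathcal Q_k$ be a maximal $2^{-k}$-separated subset of $S$, and let $z_q$ be normal coordinates on $S_0$ centred at $q$. Fix $\psi\in C_c^\infty(B(0,5))$ equal to $1$ on $B(0,4)$. For $k_*$ large, put
$$f_\omega=\sum_{k\ge k_*}k^{-k}\sum_{q\in\mathcal Q_k}\psi(2^kz_q)\,\big(\omega^0_{k,q}+\omega'_{k,q}\cdot z_q\big),\qquad \Sigma_\omega=\{x_1=f_\omega(x'),\ x'\in S\}, \tag{1.4}$$
where the $\omega_{k,q}=(\omega^0_{k,q},\omega'_{k,q})$ are independent and uniform in $[-1,1]^n$. A property holds for *almost every hypersurface* if, for every $S$ and every large $k_*$, it holds for $\Sigma_\omega$ with probability one.

Each $\Sigma_\omega$ is smooth, and $\Sigma_\omega\to S$ in $C^\infty$, uniformly in $\omega$, as $k_*\to\infty$.

Below, $\sigma\in\{0,1\}$ and $\langle F\delta^{(\sigma)}_\Sigma,\varphi\rangle=(-1)^\sigma\int_\Sigma F\,B_\sigma\varphi$. **When $\sigma=1$ and $\partial M=\emptyset$, all data are assumed to have mean zero.** This is unavoidable, since $B_1$ annihilates constants.

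### 1.1 Controllability for the wave equation

Let $M$ be closed, and consider
$$(\partial_t^2-\Delta)v=F\delta_\Sigma^{(\sigma)},\qquad (v,\partial_tv)|_{t=0}=(v_0,v_1). \tag{1.5}$$
For $F\in L^2((0,T)\times\Sigma)$, Duhamel's formula defines $(v,\partial_tv)\in C^0([0,T];H^{-1}\times H^{-2})$.

A *ray* is a unit speed geodesic $\gamma:[0,T]\to M$. A *crossing* of $\gamma$ is a time in $(0,T)$ at which it meets $\operatorname{Int}\Sigma$ transversally. The *multiplicity* $\mu(\gamma)\ge1$ is the largest number of times $\gamma$ passes through a single point. Set $K=2^{15}n^2$.

**Definition 1.3.** The pair $(\Sigma,T)$ satisfies the *branching geometric control condition* ($\mathcal B$GCC) if every ray $\gamma$ has at least $K\mu(\gamma)$ crossings.

This is an open condition. Since $\mu$ is bounded, enough close parallel copies of a hypersurface satisfying $\mathcal T$GCC in time $T$ satisfy $\mathcal B$GCC in the same time.

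We say that $g$ has *few loops* if the following two conditions hold.

- For each $L$ there are finitely many closed geodesics of length at most $L$.
- For each $\theta>0$ there is $L$ such that a geodesic segment of length $L$ with injective velocity passes through any point at most $\theta L$ times.

Negatively curved metrics and generic metrics have few loops (Appendix A).

**Theorem 1.4.** *Let $M$ be closed. For almost every $\Sigma$, and for $\sigma=0,1$, the following hold.*

*(i) Suppose $(\Sigma,T)$ satisfies $\mathcal B$GCC. Then there is $C$ such that every smooth solution of $(\partial_t^2-\Delta)u=0$ satisfies*
$$\|(u,\partial_tu)|_{t=0}\|_{H^\sigma\times H^{\sigma-1}}\le C\|B_\sigma u\|_{L^2((0,T)\times\Sigma)}. \tag{1.6}$$
*For each $(v_0,v_1)\in H^{1-\sigma}\times H^{-\sigma}$ there is $F\in L^2((0,T)\times\Sigma)$ such that the solution of (1.5) is at rest at time $T$.*

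*(ii) If $g$ has few loops and $\Sigma$ satisfies $\mathcal T$GCC, the same conclusions hold for some $T$.*

### 1.2 Controllability for the heat equation

Here $M$ may have a boundary, with Dirichlet conditions.

**Theorem 1.5.** *For almost every $\Sigma$ there is $C$ with the following property. For $\sigma=0,1$, every $T>0$ and every $v_0\in H^{-1}(M)$, there is $F$ with*
$$\|F\|_{L^2((0,T)\times\Sigma)}\le Ce^{C/T}\|v_0\|_{H^{-1}}$$
*such that the solution of $(\partial_t-\Delta)v=F\delta^{(\sigma)}_\Sigma$, $v|_{t=0}=v_0$, vanishes at time $T$.*

The cost has the same form as with two controls [GL, Theorem 1.6]. The values of $u$ alone are known to observe the heat equation on sets of Hausdorff dimension close to $n$ [BM], and, in Euclidean domains, of dimension greater than $n-1$ [GLMO]. At dimension $n-1$, nodal sets are counterexamples. The positive examples we know of at that dimension are one-dimensional [Do] or have a product structure [GLMO].

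### 1.3 Eigenfunction restriction bounds

Applying (1.6) to $e^{i\lambda t}\phi$ gives (1.3). Thus, on *every* closed manifold, (1.3) holds for almost every hypersurface satisfying $\mathcal B$GCC.

Lower bounds for one trace were known in special situations. These include flat tori of dimensions two and three [BR], geodesic circles on hyperbolic surfaces [Ju], subsequences of density close to one [TZ2], and joint eigenfunctions of integrable systems [WX]. The bound of Galkowski and Zelditch [GZ] on negatively curved surfaces uses both traces.

An exceptional set of hypersurfaces is needed in (1.2). Wu and Xiao [WX] construct analytic tori on which infinitely many eigenfunctions vanish on a fixed arc of nonzero curvature. Some assumption on the metric is needed in (1.3), as the next statement shows.

**Proposition 1.6.** *On the round sphere $S^2$ there is a nonempty open set of hypersurfaces $\Sigma$, each a union of two arcs of nonvanishing curvature satisfying $\mathcal T$GCC, with the following property. For $\sigma=0,1$ there are normalized spherical harmonics $\phi_l$ of degree $l$ with $\|B_\sigma\phi_l\|_{L^2(\Sigma)}=O(l^{-\infty})$.*

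### 1.4 On the assumption $\mathcal B$GCC

By Proposition 1.6, one crossing per ray is not enough in Theorem 1.4(i). Our value of $K$ is surely far from optimal. The proof exhibits no explicit hypersurface, and we do not treat the wave equation on manifolds with boundary.

### 1.5 Sketch of the proofs and organization of the paper

A wave with one vanishing trace is subject to two laws at each crossing: it goes through $\Sigma$, and it reflects on $\Sigma$. With many crossings per ray, this system is overdetermined. The defect measures used in [GL] cannot detect that, since Liouville measure obeys both laws. The obstruction lies in the relative phase of the two waves meeting on $\Sigma$, and a random displacement of $\Sigma$ randomizes this phase.

We need a lower bound for all waves of frequency $h^{-1}$ at once, and matrix concentration inequalities lose a power of $\log h^{-1}$. Lemma 4.1 removes this loss, provided that badly observed waves carry very little mass on any one small piece of $\Sigma$. The lemma is an operator-valued relative of the results on random signings of graphs in [BL, MOP]. Its proof is a leave-one-out comparison, a device familiar from random matrix theory.

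The required delocalization rests on a classical fact, proved in Section 3: a branching family of broken geodesics cannot keep returning to one point. Random perturbations were used for quantitative genericity of orbits in [KH]. To pass from geodesics to waves we use an Agmon weight and a smooth version of the flows by which [BW] certify non-amenability.

Section 2 fixes notation. Section 4 treats the wave equation. Section 5, which is independent of Sections 3 and 4, treats the heat equation and (1.2). The appendices discuss metrics with few loops and prove Proposition 1.6.

## 2 Preliminary definitions

Let $\mathcal F$ be the set of all functions (1.4). It is bounded in $C^\infty$. We write $\Sigma_f$ for the graph of $f\in\mathcal F$, and say that $(f(x'),x')$ lies *over* $x'$. In Sections 2–4, $M$ is closed and $\varepsilon,T>0$ are fixed. Unless stated otherwise, constants depend only on $M,S,\varepsilon,T$.

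### 2.1 Mirror rays

We identify rays with their initial data in $S^*M$, which carries the Liouville measure $|\cdot|$. Let $e$ be a crossing of $\gamma$ with $\Sigma_f$ at time $t$.

- Its *point* is $y_e=\gamma(t)$.
- Its *margin* is the minimum of $t$, $T-t$, $|\langle\dot\gamma(t),\nu\rangle|$, and the distance from the projection of $y_e$ to $S_0\setminus S$.
- Its *mirror* $\gamma_e$ is the ray which passes through $y_e$ at time $t$ with the reflected velocity.

The following facts hold uniformly in $f\in\mathcal F$.

**(R1)** Crossings of one ray with margin at least $\varepsilon/2$ are separated in time by a constant. Partition $(0,T)$ into shorter intervals, called *labels*, so that each label $I$ contains at most one such crossing. The mirror map $R_I$ is an involution of its domain. It preserves Liouville measure, which is $dt\,dy\,d\xi'$ in terms of time, point and tangential momentum.

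**(R2)** By the implicit function theorem, such a crossing depends smoothly on $\gamma$, and in a Lipschitz way on $f\in C^1$. Hence a chain of $\ell$ reflections with margins at least $\varepsilon$ survives perturbations of the rays and of $f$ of size $\eta$. The resulting errors are at most $C^\ell\eta$, as long as this quantity is small.

### 2.2 A quantitative form of the geometric assumption

Let $N(\gamma)$ be the number of crossings with margin greater than $4\varepsilon$. Then $N$ is lower semicontinuous in $(\gamma,f)$, and $\mu$ is upper semicontinuous. So
$$\mathcal Z=\{\gamma:\ N(\gamma)<K\mu(\gamma)\}$$
is closed. By compactness, if $\mathcal B$GCC holds in time $T'$, then $\mathcal Z=\emptyset$ for some rational $\varepsilon$ and some rational $T<T'$.

**Lemma 2.1.** *Let $X\subset S^*M$ be compact and disjoint from the set $\mathcal Z$ of $f_*$. There is $c_1>0$ such that the following holds for all $\gamma\in X$ and all $f\in\mathcal F$ that are $C^1$-close to $f_*$. We have $N(\gamma)\ge K$, and at most $N(\gamma)/K$ crossings with margin at least $\varepsilon$ have their points in any given ball of radius $c_1$.*

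*Proof.* The first claim follows from semicontinuity. If the second fails, there are $f_i\to f_*$ and $\gamma_i\to\gamma\in X$ having $p>N(\gamma_i)/K$ such crossings in balls whose radii tend to zero. After extraction, $p$ is constant. The crossing times stay separated by (R1), so $\mu(\gamma)\ge p>N(\gamma)/K$, a contradiction. ∎

## 3 Broken geodesics on a random hypersurface

Put $m=8n^2$ and $\delta_k=k^{-3mk}$. The *cell* of $q\in\mathcal Q_k$ is the support of $\psi(2^kz_q)$.

### 3.1 Two random reflections

**Lemma 3.1.** *Fix a ray $\gamma$, labels $I,I'$, and $q,q'\in\mathcal Q_k$ with disjoint cells. Freeze all coefficients except $\omega_{k,q}$ and $\omega_{k,q'}$, and let $a=k^{-k}$.*

*(a) On the event that $\gamma$ has a crossing with label $I$ over $B(q,2^{-k})$, the law of its time $t$ and reflected direction $\xi$ has density at most $Ca^{-n}$.*

*(b) Let $G\subset S^*M$ be a Borel set. The probability that this event occurs, that $R_I\gamma$ has a crossing with label $I'$ over $B(q',2^{-k})$, and that $R_{I'}R_I\gamma\in G$, is at most $Ca^{-2n}|G|^{1/n^2}$.*

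*Proof.* The pair $(t,\xi)$ determines the point $\gamma(t)$ and the normal direction $\xi-\dot\gamma(t)$. It therefore determines the 1-jet of $f$ at that point. Since $\psi=1$ there, $\omega_{k,q}$ is a smooth function of $(t,\xi)$ with differential $O(a^{-1})$. The area formula gives (a).

Apply (a) twice. The probability in (b) is at most $Ca^{-2n}$ times the measure of the set of $(t,\xi,t',\xi')$ such that

- $1-\langle\xi,\dot\gamma(t)\rangle\ge\varepsilon^2/2$, and
- the ray passing through $y'=\exp_{\gamma(t)}((t'-t)\xi)$ at time $t'$ with direction $\xi'$ belongs to $G$.

Let $J$ be the determinant of the normal Jacobi fields along this geodesic from time $t$ to time $t'$. As a function of $t'$, it vanishes only to order at most $n-1$, namely the multiplicity of the conjugate point. By compactness and the one-dimensional sublevel set estimate, the part of the set where $|J|\le\kappa$ has measure at most $C\kappa^{1/(n-1)}$.

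Now fix $t'$. By Gauss's lemma, the map $(t,\xi)\mapsto y'$ has Jacobian $|J|(1-\langle\xi,\dot\gamma(t)\rangle)$. Near a point where $|J|>\kappa$, it is injective on a ball of radius $c\kappa$. So it is at most $C\kappa^{-n}$ to one on $\{|J|>\kappa\}$. Since the geodesic flow preserves measure, this part contributes at most $C\kappa^{-n-1}|G|$. Take $\kappa=|G|^{(n-1)/n^2}$. ∎

### 3.2 Coincidences

A *tree of rays* is a finite rooted tree with a ray at each vertex. Each edge is a crossing of the upper ray with margin at least $\varepsilon$, and the lower ray is its mirror. The distance between two edges is the distance between their points.

A *pattern of order $k$* is a tree of rays with at most $k$ edges, together with the following data for $1\le i\le m$: a pair $(e_i,e_i')$ of consecutive *marked* edges, a vertex $v_i$ below $e'_i$, and a point $z_i\in M$. The $2m$ marked edges are distinct, and we require:

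- **(P1)** Each marked edge is at distance at least $2^{-k/2}$ from every other edge.
- **(P2)** The ray at $v_i$ passes within $\delta_k$ of $z_i$.
- **(P3)** The path from the root to $v_i$ contains no marked edge of index greater than $i$.
- **(P4)** Either all the $z_i$ are equal, or each $z_i$ is the point of an edge $g_i$, and the path from the root through $g_i$ contains no marked edge.

**Lemma 3.2.** *Almost surely, for all large $k$, no $f\in\mathcal F$ with $\|f-f_\omega\|_{C^1}\le\delta_k$ has a pattern of order $k$.*

*Proof.* Suppose that such a pattern exists. By (R2), we may replace $f$ by $f_\omega$, and move the root into a fixed $\delta_k$-net. In the first case of (P4), we also move the common point into a fixed $\delta_k$-net. The margins stay above $\varepsilon/2$, and (P2) holds with $C^k\delta_k$.

Choose $q_i,q_i'\in\mathcal Q_k$ within $2^{-k}$ of the projections of the marked points. By (P1), the $2m$ cells are disjoint, and no unmarked edge lies over any of them. The number of choices for the net points, the labelled marked tree and the cells is at most $C^k\delta_k^{-3n}$. Fix one choice.

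Let $\mathcal E_i$ be the event that all of the following hold.

- Following the labels from the root produces the paths to $v_i$ and, if relevant, to $g_i$.
- On these paths, marked edges lie over their balls of radius $2^{-k}$, and unmarked edges lie outside all $2m$ cells.
- The ray at $v_i$ passes within $C^k\delta_k$ of $z_i$.

Changing $f$ inside a cell does not affect crossings outside that cell. So, by (P3) and (P4), $\mathcal E_i$ does not depend on the coefficients of $q_l,q_l'$ for $l>i$.

Freeze all coefficients except those of $q_i,q_i'$. On $\mathcal E_i$, the ray entering $e_i$ and the point $z_i$ are then fixed. Let $G$ be the set of rays from which the labels between $e_i'$ and $v_i$ lead, through crossings outside these two cells, to a ray passing within $C^k\delta_k$ of $z_i$. This set is fixed too, and $|G|\le C^k\delta_k^{n-1}$ by (R1). By Lemma 3.1, the conditional probability of $\mathcal E_i$ is at most $C^kk^{2nk}\delta_k^{1/(2n)}$.

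Integrate out the pairs of coefficients in the order $i=m,\dots,1$, and sum over all choices. The probability of a pattern is at most
$$C^k\delta_k^{-3n}\,k^{2nmk}\,\delta_k^{4n}=C^kk^{-nmk}.$$
The Borel–Cantelli lemma concludes the proof. ∎

### 3.3 No branching near a point

Fix $c_1>0$. Sets of rays $X_0\supset X_1\supset\dots\supset X_L$ are *branching* if each $\gamma\in X_{j+1}$ has $50m$ crossings with margin at least $\varepsilon$, with $c_1$-separated points, and with mirrors in $X_j$. Put
$$\delta(\ell)=\exp(-\exp(\ell^{2/3})).$$

**Proposition 3.3.** *Almost surely, for every $c_1>0$, all large $\ell$, and all $f\in\mathcal F$ with $\|f-f_\omega\|_{C^1}\le\delta(\ell)$, the following holds. Let $z\in M$ and $L=5m^2\ell$, and let $X_0\supset\dots\supset X_L$ be branching. Suppose that each ray of $X_0$ is joined, by at most $\ell$ reflections with margin at least $\varepsilon$, to a ray passing within $\delta(\ell)$ of $z$. Then $X_L=\emptyset$.*

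*Proof.* Let $d=\lceil\sqrt\ell\rceil$. Define $k_0=\ell$ and $\rho_j=2^{-k_j/2}$, where $k_{j+1}$ is the least integer with $\rho_{j+1}\le\delta_{k_j}/4$. Then $k_{j+1}\le Ck_j\log k_j$, so $\log k_{2d+1}\le C\sqrt\ell\log\ell$. Hence $\delta(\ell)\le\delta_{k_j}$ for $j\le2d+1$. By Lemma 3.2, $f$ has no pattern of any of these orders.

**Step 1: a large tree with separated points.** Let $\gamma\in X_j$ with $j\ge d$. We build a tree rooted at $\gamma$, whose edges of generation $i$ end in $X_{j-i}$. For $2\le i\le d$, the edges of generation at most $i$ will be $\rho_{2i}$-separated.

A given point is at distance less than $c_1/2$ from at most one of the $50m$ available crossings of a ray. So we can choose $25m$ edges at the root, and one child for each, all $c_1/2$-separated.

Suppose that generation $i\ge2$ has been built. Give each of its edges two *candidate* children. A *family* consists of an edge of generation $i-1$, its children, and their candidates. It has at most seven members. Choose each candidate at distance at least $c_1/2$ from the rest of its family.

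We claim that fewer than $3m$ families have a candidate within $\rho_{2i+1}$ of an edge $g$ of generation at most $i$. Otherwise, take $3m$ such families, and draw an arrow from each to the family containing its edge $g$, if there is one. No arrow is a loop. A graph with out-degrees at most one is 3-colourable, so $m$ of the families have no arrows among them. In each of these, mark the grandparent and the parent of the offending candidate. The paths to these edges and to the edges $g$ form a pattern of order $k_{2i}$. This proves the claim. Discard the candidates of all the offending families.

The remaining candidates are $\rho_{2i+1}$-separated from the earlier generations. The same argument, at order $k_{2i+1}$, shows that fewer than $3m$ families have a candidate within $\rho_{2i+2}$ of a remaining candidate of another family. Discard their candidates as well. Those left form generation $i+1$.

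The sizes of the generations satisfy $n_2=25m$ and $n_{i+1}\ge2(n_i-12m)$. Thus $n_d\ge2^{d-2}m\ge2^d$. An edge of generation $i$ therefore belongs to at most a proportion $2^{-i}$ of the paths of length $d$ from the root.

Put $\rho=\rho_{2d}$, and let $V\subset M$ have at most $L$ points. Each point of $V$ is at distance less than $\rho/2$ from at most one edge. Hence some path of length $d$ has all its edges, except the first $\lfloor\log_2L\rfloor$, at distance at least $\rho/2$ from $V$.

**Step 2: a long path.** Suppose that $\gamma\in X_L$. Concatenate such paths, each time taking for $V$ the points already visited. We get a path of length $4m^2\ell$ with all its rays in $X_0$. Apart from at most $(L/d)\log_2L\le\ell$ exceptional edges, its edges are $\rho/2$-separated.

Cut this path into $m$ consecutive segments of $4m\ell$ edges. At the end of segment $i$, attach a side branch of at most $\ell$ edges, leading to a vertex $v_i$ whose ray passes within $\delta(\ell)$ of $z$.

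Each exceptional edge or side edge is at distance less than $\rho/4$ from at most one non-exceptional edge of the path. So all but $(m+2)\ell$ edges of the path are at distance at least $\rho/4$ from every other edge of the tree. Each segment contains two consecutive such edges, which we mark. This is a pattern of order $k_{2d+1}$, a contradiction. ∎

## 4 Observability and controllability for the wave equation

Let $U(t)=e^{-it\sqrt{-\Delta}}$. For dyadic $h$, let $\mathcal V_h$ be the range of $\mathbf 1_{[1/2,2]}(h\sqrt{-\Delta})$. Fix $\chi\in C_c^\infty((1/4,4);[0,1])$ equal to $1$ on $[1/2,2]$. Fix also $\tilde\chi\in C_c^\infty((0,\infty);[0,1])$ equal to $1$ on $[1/4,4]$. A function on $S^*M$ is quantized by extending it homogeneously with degree $0$ and multiplying by $\tilde\chi(|\xi|)$. We refer to [Zw] for the semiclassical calculus.

### 4.1 A spectral gap for random sums

**Lemma 4.1.** *Given $0<c_0\le1\le C_0$, there is $c>0$ such that the following holds for $0<\eta\le c$. Let $H\ge0$ be an operator on a finite-dimensional Hilbert space $\mathcal H$, depending on finitely many independent random variables $\omega_q$. For each $q$, suppose that*
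$$H=H_q+A_q^*A_q,\qquad\|A_q\|\le1,$$
*where $H_q\ge0$ does not depend on $\omega_q$. Let $D_q$ be the expectation of $A_q^*A_q$ in $\omega_q$ alone. Assume that, for all $\omega$,*
$$\text{(i) }\sum_qA_q^*A_q\le C_0H,\qquad\text{(ii) }H+\sum_qD_q\ge c_0,\qquad\text{(iii) }\|A_q\mathbf 1_{H_q\le c_0}\|\le\eta .$$
*Then $H$ has an eigenvalue in $[0,c]$ with probability at most $2^{1-c/(2\eta)}\dim\mathcal H$.*

*Proof.* Write $\Pi(E)=\mathbf 1_{H\le E}$ and $\Pi_q(E)=\mathbf 1_{H_q\le E}$, and let $\|\cdot\|_2$ be the Hilbert–Schmidt norm. Constants here depend only on $c_0,C_0$. We take $E+2\eta\le2c$ with $c$ small, and abbreviate $A=A_q$.

**Step 1: removing the $q$-th term.** If $Hv=ev$ with $e\le E$, then $(H_q-e)v=-A^*Av$. Thus
$$v=\Pi_q(E+\eta)v-\mathcal RA^*Av,\qquad\mathcal R=(H_q-e)^{-1}\mathbf 1_{H_q>E+\eta}.$$
Averaging (iii) in $\omega_q$ gives $\|D_q^{1/2}\Pi_q(c_0)\|\le\eta$. Splitting $\mathcal R$ at energy $c_0$, we get $\|D_q^{1/2}\mathcal RA^*\|\le\eta+2/c_0$. Summing over an orthonormal family of eigenvectors,
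$$\|D_q^{1/2}\Pi(E)\|_2^2\le2\|D_q^{1/2}\Pi_q(E+\eta)\|_2^2+C\|A\Pi(E)\|_2^2. \tag{4.1}$$
Since $H_q$ does not depend on $\omega_q$,
$$\mathbb E\|D_q^{1/2}\Pi_q(E+\eta)\|_2^2=\mathbb E\|A\Pi_q(E+\eta)\|_2^2. \tag{4.2}$$

**Step 2: restoring it.** Put $P=1-\Pi_q(c_0)$ and $\Pi=\Pi(c_0/2)$. We have $PHP\ge c_0P$ and $\|PH(1-P)\|\le\eta$. Hence
$$c_0\|P\Pi\|\le\|PH\Pi\|+\eta\le\tfrac{c_0}2\|P\Pi\|+\eta .$$
This gives $\|P\Pi\|\le2\eta/c_0$, and so $\|A\Pi\|\le3\eta/c_0$.

Next, (iii) gives $\|Aw\|^2\le2c_0^{-1}\langle H_qw,w\rangle+2\eta^2\|w\|^2$ for every $w$. If $\Pi w=0$, substituting $H_q=H-A^*A$ yields
$$\|Aw\|^2\le\frac{1+2\eta^2}{1+c_0/2}\langle Hw,w\rangle .$$
Let $e\le E+\eta$ and $\mathcal R'=(H-e)^{-1}\mathbf 1_{H>E+2\eta}$. Splitting $\mathcal R'$ at energy $c_0/2$, the last two bounds give
$$\|A\mathcal R'A^*\|\le\frac{9\eta}{c_0^2}+\frac{1+2\eta^2}{(1+c_0/2)(1-2e/c_0)}\le1-\frac{c_0}4 .$$
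If $H_qv=ev$, then $Av=A\Pi(E+2\eta)v+A\mathcal R'A^*Av$. Absorbing the last term and summing over eigenvectors,
$$\|A\Pi_q(E+\eta)\|_2^2\le C\|A\Pi(E+2\eta)\|_2^2. \tag{4.3}$$

**Step 3: iteration.** Let $\mathcal N(E)=\mathbb E\operatorname{tr}\Pi(E)$. By (ii), then (4.1)–(4.3), then (i),
$$c_0\,\mathcal N(E)\le E\,\mathcal N(E)+C\sum_q\mathbb E\|A_q\Pi(E+2\eta)\|_2^2\le C(E+2\eta)\,\mathcal N(E+2\eta).$$
For $c$ small, this gives $\mathcal N(E)\le\frac12\mathcal N(E+2\eta)$. Iterating from $E=c$ gives $\mathcal N(c)\le2^{-\lfloor c/2\eta\rfloor}\dim\mathcal H$. ∎

### 4.2 Observability at high frequency

**Proposition 4.2.** *There is a deterministic constant $C$ such that, for each $\zeta\in C^\infty(S^*M;[0,1])$, the following holds almost surely. If $\operatorname{supp}(1-\zeta)\cap\mathcal Z=\emptyset$, then for all small dyadic $h$ and all $v\in\mathcal V_h$,*
$$\|v\|\le C\|h^\sigma B_\sigma U(t)v\|_{L^2((\varepsilon,T-\varepsilon)\times\Sigma_\omega)}+C\|\operatorname{Op}_h(\zeta)v\|. \tag{4.4}$$

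It will matter in Section 4.3 that $C$ does not depend on $\zeta$. We first set up the proof and establish two lemmas.

**Localization in $\omega$.** A *cylinder* is a set of $\omega$ with prescribed coefficients up to some order $k^\sharp$. Its diameter in $C^1$ tends to zero as $k^\sharp\to\infty$. Every $\omega$ satisfying the hypothesis lies in a cylinder on which Lemma 2.1 holds for $X=\operatorname{supp}(1-\zeta)$, and on which the cutoffs below can be chosen independently of $f$. By Fubini's theorem and a countable union over $k^\sharp$, it suffices to work conditionally on such a cylinder. We may assume that Proposition 3.3 holds almost surely on it.

**Scales.** Put
$$k=\big\lceil(\log h^{-1})^{1/2}\big\rceil,\qquad r=2^{-k},\qquad a=k^{-k},\qquad\ell=\big\lceil(\log\log h^{-1})^{5/4}\big\rceil .$$
For each fixed $C$, the numbers $r^{-1}$, $a^{-1}$ and $C^\ell$ are $h^{-o(1)}$. For small $h$,
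$$C^\ell r\le\delta(\ell),\qquad Ca/r\le\delta(\ell),\qquad e^{-\ell/C}\le(\log h^{-1})^{-5}. \tag{4.5}$$
Call a symbol *tame* if each of its derivatives is bounded by $h^{-o(1)}$, uniformly in $f$ and $q\in\mathcal Q_k$. The usual composition formulas and the sharp Gårding inequality hold for tame symbols, with errors $O(h^{1/2})$.

**The observation operator.** Let $\hat\chi=\chi(h\sqrt{-\Delta})$. We view traces as functions of $(t,x')\in\mathbb R\times S$, with a fixed measure. A covector $e=(t,x',\tau,\xi')$ in the hyperbolic region, with $\tau<0$, determines two mirror rays $\gamma_\pm(e)$ crossing $\Sigma_f$ in opposite directions. We identify $e$ with their crossing.

Take a compactly supported symbol $b\ge0$, supported where the margin exceeds $2\varepsilon$. Cut off the kernel of $\operatorname{Op}_h(b)$ to distance $r$ from the diagonal, which changes the operator by $O(h^\infty)$. Take also symbols $p_\pm$ on $T^*M$ with disjoint supports, equal to $1$ near the two families of crossing covectors over $\operatorname{supp}b$. Define
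$$A=\operatorname{Op}_h(b)\,h^\sigma B_\sigma U(t)\hat\chi,\qquad T_\pm=\operatorname{Op}_h(b)\,h^\sigma B_\sigma\operatorname{Op}_h(p_\pm)U(t)\hat\chi .$$
Then $A=T_++T_-+O(h^\infty)$.

By transversality, $T_\pm$ are semiclassical Fourier integral operators of order $0$. They are associated with the local symplectomorphisms sending $e$ to the initial covector of $\gamma_\pm(e)$. This is the structure used in [TZ1, DZ]. For tame $W$ and $g$, Egorov's theorem gives
$$\begin{aligned}T_\pm\operatorname{Op}_h(W)&=\operatorname{Op}_h(W\circ\gamma_\pm)T_\pm+O(h^{1/2}),\\ T_\pm^*\operatorname{Op}_h(g)T_\pm&=\operatorname{Op}_h\Big(\chi^2\sum\nolimits_{e}^{\pm}w_e\,g(e)\Big)+O(h^{1/2}).\end{aligned}\tag{4.6}$$
The sum runs over the crossings of the ray in the direction $\pm$. Conservation of flux gives
$$w_e=b(e)^2\,|\tau|^{2\sigma}\,|\langle\dot\gamma,\nu\rangle|^{2\sigma-1},$$
up to a smooth positive density on $S$. In particular, the weight is the same for both rays. We choose $b$ so that, throughout the cylinder and for $|\tau|\in[1/4,4]$:

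- $w_e$ does not depend on $|\tau|$, and $0\le w_e\le2$;
- $w_e\ge1/2$ when the margin exceeds $4\varepsilon$.

Set
$$H_0=1-\hat\chi^2+\hat\chi\operatorname{Op}_h(\zeta)^*\operatorname{Op}_h(\zeta)\hat\chi,\qquad H=H_0+A^*A .$$
For $q\in\mathcal Q_k$, choose cutoffs at scale $r$ on $S_0$ with $\theta_q^2+\theta_q'^2=1$, with $\theta_q=1$ on $B(q,7r)$, and with $\operatorname{supp}\theta_q\subset B(q,8r)$. Put
$$A_q=\theta_qA,\qquad H_q=H_0+A^*\theta_q'^2A .$$
Because of the cutoff on the kernel, $H_q$ does not depend on $\omega_{k,q}$. Both $H$ and $H_q$ equal the identity on the orthogonal complement of $\mathcal H=\operatorname{Ran}\mathbf 1_{[0,4]}(h\sqrt{-\Delta})$, and $\dim\mathcal H\le Ch^{-n}$. Let $D_q$ be the expectation of $A_q^*A_q$ in $\omega^0_{k,q}$.

**Lemma 4.3.** *For small $h$, we have $H+\sum_qD_q\ge1/2$.*

*Proof.* Let $0\le\vartheta_q\le1$ be a cutoff at scale $r$, equal to $1$ on $B(q,r)$ and supported in $B(q,2r)$. Take $\varphi\in C_c^\infty((-1,1))$ with $\varphi^2\le\frac12$ and $\int\varphi^2=\frac12$. Denote by a subscript $s$ the operators obtained by setting $\omega^0_{k,q}=s$. Then
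$$D_q\ge\int\varphi(s)^2A_s^*\vartheta_q^2A_s\,ds .$$
Over $B(q,3r)$, the hypersurfaces are the level sets $\tilde x_1=as$ of a coordinate $\tilde x_1=x_1-f_0(x')$, with $f_0\in\mathcal F$.

The integral of the cross term between $T_{+,s}$ and $T_{-,s}$ is therefore $a^{-1}$ times an inner product over $\mathbb R\times M$. Its two factors are obtained by applying
$$\varphi(\tilde x_1/a)\,\vartheta_q\operatorname{Op}_h(b)\,(h\partial_\nu)^\sigma$$
to $\operatorname{Op}_h(p_\pm)U(t)\hat\chi v$. All symbols are tame and the $p_\pm$ have disjoint supports. So the cross term is $O(h^\infty)$.

The diagonal terms are given by (4.6). Changing $s$ changes their symbols by $O(a/r)$. There are $O(r^{1-n})$ cells, $ar^{-n}\to0$, and $\sum_q\vartheta_q^2\ge1$ on $S$. Hence
$$\sum_qD_q\ge\tfrac12\operatorname{Op}_h\Big(\chi^2\sum_ew_e\Big)-o(1).$$
At each ray, either $\zeta=1$ or $\sum_ew_e\ge K/2$. Adding $H_0$ proves the lemma. ∎

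**Lemma 4.4.** *There is $c_0>0$, independent of $\zeta$ and of the cylinder, with the following property. If $h$ is small and $f$ satisfies the conclusion of Proposition 3.3 for this $\ell$, then for all $q\in\mathcal Q_k$,*
$$\|A_q\mathbf 1_{H_q\le c_0}\|\le(\log h^{-1})^{-2}.$$

*Proof.* Put $w'_e=w_e\theta_q'(y_e)^2$ and $w(\gamma)=\sum_ew'_e\le C$. By Lemma 2.1,
$$w(\gamma)\ge N(\gamma)/4\ge1\qquad\text{on }\operatorname{supp}(1-\zeta). \tag{4.7}$$

**Step 1: a weight.** Let $z$ be the point of $\Sigma_f$ over $q$. Let $\Lambda$ be the set of rays passing within $Cr$ of $z$. It contains every ray with a crossing over $B(q,8r)$.

Consider chains of moves of two kinds. A reflection with margin at least $2\varepsilon$ costs $1$. A jump from $\gamma$ to $\gamma'$ costs $\operatorname{dist}(\gamma,\gamma')/r$. The infimum of the costs of reaching $\Lambda$, truncated at $\ell$, is an $r^{-1}$-Lipschitz function of the ray. Mollifying it gives a tame function $\mathsf d$ that differs from it by at most $1$. Then:

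- $\mathsf d\le1$ on $\Lambda$;
- $|\mathsf d(\gamma)-\mathsf d(\gamma_e)|\le3$ whenever $w_e\ne0$;
- if $\mathsf d(\gamma)<\ell-2$, then $\gamma$ is joined, by at most $\ell$ reflections with margin at least $\varepsilon$, to a ray passing within $\delta(\ell)$ of $z$.

The last property follows from (R2) and (4.5). Put $W=e^{-\beta^2\mathsf d}$, where the constant $\beta>0$ is chosen below.

**Step 2: a flow.** Take smooth functions $\varphi_0,\varphi_1$ with values in $[0,1]$. We require $\varphi_0=1$ on $(-\infty,-3]$ and $\varphi_0=0$ on $[-2,\infty)$, and $\varphi_1=0$ on $[0,\frac18]$ and $\varphi_1=1$ on $[\frac14,1]$. Define
$$s_{-1}=1,\qquad s_0=(1-\zeta^2)\,\varphi_0(\mathsf d-\ell),\qquad s_{j+1}(\gamma)=s_j(\gamma)\,\varphi_1\Big(\frac1{w(\gamma)}\sum_ew_e's_j(\gamma_e)\Big).$$
By (4.7), these functions are smooth. In the norms $\|s\|_{(p)}=\max_{i\le p}r^i\|s\|_{C^i}$, Moser's estimates give $\|s_{j+1}\|_{(p)}\le C_p(1+\|s_j\|_{(p)})$. So the $s_j$ are tame, uniformly for $j\le L=5m^2\ell$.

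The sets $X_j=\{s_j>0\}$ are branching. Indeed, if $\gamma\in X_{j+1}$, the crossings with mirror in $X_j$ have total weight at least $w(\gamma)/8\ge N(\gamma)/32$. So there are at least $N(\gamma)/64$ of them. By Lemma 2.1, at least $K/64\ge50m$ of them are $c_1$-separated. Proposition 3.3 now gives $s_L=0$.

Define the tame antisymmetric function
$$\Phi(\gamma,\gamma')=\sum_{j=-1}^{L-1}\big(s_{j+1}(\gamma)s_j(\gamma')-s_j(\gamma)s_{j+1}(\gamma')\big).$$
Let $Y,Y'$ be independent integers with $\mathbb P(Y>j)=s_j(\gamma)$ and $\mathbb P(Y'>j)=s_j(\gamma')$. Then $\Phi=\mathbb P(Y>Y')-\mathbb P(Y<Y')$. So $|\Phi|\le1$, and
$$\Phi(\gamma,\gamma')\ge1-2\,\mathbb P(Y'\ge Y)=1-2\sum_{j\ge-1}(s_j-s_{j+1})(\gamma)\,s_j(\gamma').$$
If $j\ge0$ and $s_j(\gamma)\ne s_{j+1}(\gamma)$, then $\sum_ew'_es_j(\gamma_e)\le w(\gamma)/4$. Therefore
$$\sum_ew_e'\,\Phi(\gamma,\gamma_e)\ge w(\gamma)\big(\tfrac32s_0(\gamma)-1\big). \tag{4.8}$$

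**Step 3: positivity.** For complex numbers $u_\pm$ and real numbers $W_\pm,\alpha$, we have
$$\begin{aligned}2\operatorname{Re}(u_++u_-)\overline{(W_+u_++W_-u_-)}={}&(W_++W_-)\,|e^{-\alpha/2}u_++e^{\alpha/2}u_-|^2\\&+\sum_\pm\big(2W_\pm-(W_++W_-)e^{\mp\alpha}\big)|u_\pm|^2 .\end{aligned}$$
Quantize this identity with $u_\pm=\theta_q'T_\pm v$, $W_\pm=W\circ\gamma_\pm$ and $\alpha=\beta\Phi(\gamma_+,\gamma_-)$. Drop the square, and use (4.6). With $\mathsf W=\operatorname{Op}_h(W^{1/2})^*\operatorname{Op}_h(W^{1/2})$, we obtain
$$2\operatorname{Re}\langle H_qv,\mathsf Wv\rangle\ge\operatorname{Re}\big\langle\operatorname{Op}_h\big(\tilde\chi^2W[2(1-\chi^2)+\chi^2\Theta]\big)v,v\big\rangle-O(h^{1/2})\|v\|^2,$$
where
$$\Theta(\gamma)=2\zeta^2+\sum_ew'_e\Big(2-\Big(1+\frac{W(\gamma_e)}{W(\gamma)}\Big)e^{-\beta\Phi(\gamma,\gamma_e)}\Big).$$
Since $W(\gamma_e)\le e^{3\beta^2}W(\gamma)$, each bracket in the sum is at least $2\beta\Phi-C\beta^2$.

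Where $\mathsf d\le\ell-3$, we have $s_0=1-\zeta^2$. There (4.8) and (4.7) give
$$\Theta\ge2\zeta^2+\beta w(1-3\zeta^2)-C\beta^2\ge\zeta^2+\beta w-C\beta^2\ge\beta/2,$$
once $\beta$ is fixed small enough. Elsewhere, $W\le Ce^{-\beta^2\ell}$. By Gårding's inequality,
$$2\operatorname{Re}\langle H_qv,\mathsf Wv\rangle\ge\tfrac\beta2\langle\mathsf Wv,v\rangle-Ce^{-\beta^2\ell}\|v\|^2. \tag{4.9}$$

**Step 4: conclusion.** Let $c_0=\beta/8$ and $\Pi=\mathbf 1_{H_q\le c_0}$. Let $v\in\operatorname{Ran}\Pi$ be a unit eigenvector of $\Pi\mathsf W\Pi$ for its largest eigenvalue $\kappa$. Since $H_qv\in\operatorname{Ran}\Pi$, the left side of (4.9) equals $2\kappa\langle H_qv,v\rangle\le\beta\kappa/4$. Hence $\kappa\le Ce^{-\beta^2\ell}$.

Finally, $W\ge e^{-\beta^2}$ on $\Lambda$, so (4.6) gives $A_q^*A_q\le C\mathsf W+O(h^{1/2})$. The lemma follows from (4.5). ∎

*Proof of Proposition 4.2.* Let $\mathcal G_h$ be the event that the conclusion of Proposition 3.3, for this $\ell$, holds for every $f$ obtained from $f_\omega$ by changing the coefficients $\omega^0_{k,q}$, $q\in\mathcal Q_k$. This event depends only on the other coefficients. By (4.5), almost surely it holds for all small $h$.

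Condition on the other coefficients, in $\mathcal G_h$. Apply Lemma 4.1 to $H$ on $\mathcal H$, after dividing by a constant so that $\|A_q\|\le1$. Hypothesis (i) holds because $\sum_q\theta_q^2\le C$. Hypotheses (ii) and (iii) are Lemmas 4.3 and 4.4. We obtain
$$\mathbb P\big(\mathcal G_h\cap\{\min\operatorname{Spec}H\le c\}\big)\le Ch^{-n}\,2^{-c(\log h^{-1})^2}.$$
This is summable over dyadic $h$. So almost surely $H\ge c$ for all small $h$, which gives (4.4). ∎

### 4.3 From $\mathcal B$GCC to $\mathcal T$GCC

**Proposition 4.5.** *Almost surely, the following holds. Suppose that $(\Sigma_\omega,T')$ satisfies $\mathcal B$GCC. Then for some $\varepsilon>0$ and $C$, all small dyadic $h$ and all $v\in\mathcal V_h$,*
$$\|v\|\le C\|h^\sigma B_\sigma U(t)v\|_{L^2((\varepsilon,T'-\varepsilon)\times\Sigma_\omega)}. \tag{4.10}$$
*If $g$ has few loops and $\Sigma_\omega$ satisfies $\mathcal T$GCC, then (4.10) holds for some $T'$.*

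*Proof.* The first statement is Proposition 4.2 with $\zeta=0$ and rational $\varepsilon,T$.

For the second, note that there are countably many closed geodesics. So at each point only countably many directions are tangent to one. By Lemma 3.1(a), applied with all rational $\varepsilon$ and $T$, almost surely no crossing of a closed geodesic has a closed mirror.

By $\mathcal T$GCC and compactness, there are rational $\varepsilon,T_0$ such that $N(\gamma)\ge T/(2T_0)$ for all rays of length $T\ge T_0$. Take $L$ as in the definition of few loops, with $\theta=1/(4KT_0)$. Fix a rational $T\ge\max(L,T_0)$. Let $\mathcal C\subset S^*M$ be the finite union of the closed orbits of length at most $L$.

A ray outside $\mathcal C$ is covered by at most $2T/L$ segments of length $L$ with injective velocity. It therefore has $\mu\le2\theta T\le N/K$. Thus $\mathcal Z\subset\mathcal C$, and (4.4) holds, with one constant $C$, for a sequence of cutoffs $\zeta$ decreasing to $\mathbf 1_{\mathcal C}$.

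Suppose that (4.10) fails for some $T'>T$. Then there are unit vectors $v_h\in\mathcal V_h$, with $h\to0$, whose traces tend to zero. Let $\mathfrak m$ be a defect measure of $v_h$, projected to $S^*M$. By (4.4), $\mathfrak m(\mathcal C)\ge C^{-2}$.

Now construct $T_\pm$ and $w_e$ for the time $T'$. For every fixed symbol $g$,
$$\|\operatorname{Op}_h(g)T_+v_h\|-\|\operatorname{Op}_h(g)T_-v_h\|\to0 .$$
By (4.6), the two measures $g\mapsto\int\sum_e^\pm w_e\,g(e)\,d\mathfrak m$ on the set of crossings coincide. Evaluate them on $\{\gamma_+\in\mathcal C\}$ and on $\{\gamma_-\in\mathcal C\}$, and add. This gives
$$\int_{\mathcal C}\sum_ew_e\,d\mathfrak m=\int\sum_{e:\,\gamma_e\in\mathcal C}w_e\,d\mathfrak m .$$
The left side is at least $T'/(4T_0C^2)$.

Only finitely many vectors of $\mathcal C$, say $p$, can occur at a crossing with margin at least $2\varepsilon$, and $p$ does not depend on $T'$. The mirrors of these vectors generate geodesics that are not closed. So a ray passes through each of these mirror vectors at most once, and the right side is at most $2p$. This is a contradiction for $T'$ large. ∎

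### 4.4 The low frequencies and controllability

*Proof of Theorem 1.4.* We use (4.10), with $T'=T$, and the bound (1.2), which is proved independently in Section 5. The argument is the compactness–uniqueness method of [BLR].

Put $\mathcal E^s=H^s\times H^{s-1}$. For a wave $u$ with distributional data $\mathbf u$, the trace $B_\sigma u$ is a tempered distribution in $t$ with values in $L^2(\Sigma)$, and it depends continuously on $\mathbf u$.

Take $\varphi\in C_c^\infty((1/2,2))$ with $\sum_h\varphi(h\tau)^2=1$ for $\tau\ge1$. Take $\psi_0\in C_c^\infty((0,T))$ equal to $1$ near $[\varepsilon,T-\varepsilon]$. Apply (4.10) to $u_h^\pm=\varphi(\pm hD_t)u$, or to its complex conjugate. Since $\varphi(\pm hD_t)$ commutes with $B_\sigma$ and is pseudolocal, for every $p$,
$$h^{-\sigma}\|u_h^\pm(0)\|\le C\|\varphi(\pm hD_t)(\psi_0B_\sigma u)\|_{L^2}+C_ph^p\|\mathbf u\|_{\mathcal E^{-p}}. \tag{4.11}$$
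Squaring and summing over $h$,
$$\|\mathbf u\|_{\mathcal E^\sigma}\le C\|B_\sigma u\|_{L^2((0,T)\times\Sigma)}+C\|\mathbf u\|_{\mathcal E^{\sigma-1}}. \tag{4.12}$$

Let $\mathcal N$ be the space of data in $\mathcal E^\sigma$ with $B_\sigma u=0$ on $(0,T)\times\operatorname{Int}\Sigma$. By (4.11) its elements are smooth, and by (4.12) it is finite-dimensional. It is invariant under $\partial_t$. If it were nonzero, it would contain the data of a wave $e^{i\lambda t}\phi$, where $\phi$ is a nonzero eigenfunction with $B_\sigma\phi=0$. For $\lambda\ne0$ this contradicts (1.2). For $\lambda=0$, the function $\phi$ is constant, so it has nonzero trace if $\sigma=0$, and is excluded by the mean zero convention if $\sigma=1$. Thus $\mathcal N=\{0\}$.

If (1.6) failed, there would be data of norm one in $\mathcal E^\sigma$ whose traces tend to zero. A weak limit would belong to $\mathcal N$, and would be nonzero by (4.12) and compactness. This proves (1.6).

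Finally, by (1.6) and the Hahn–Banach theorem, there is $F\in L^2((0,T)\times\Sigma)$ such that
$$(-1)^\sigma\int F\,B_\sigma u=\langle v_0,\partial_tu(0)\rangle-\langle v_1,u(0)\rangle$$
for all smooth waves $u$. By Duhamel's formula, this says that the solution of (1.5) is at rest at time $T$. ∎

## 5 Controllability of the heat equation

Now $M$ may have a boundary. Let $E_\lambda$ be the span of the eigenfunctions with eigenvalue at most $\lambda^2$, and write $\Sigma=\Sigma_\omega$. For $v_0\in E_\lambda$, set
$$v(s)=\frac{\sinh(s\sqrt{-\Delta})}{\sqrt{-\Delta}}\,v_0,\qquad\text{so that}\qquad(\partial_s^2+\Delta)v=0 .$$

**Proposition 5.1.** *Almost surely, there is $C$ such that, for $\sigma=0,1$, all $\lambda>0$ and all $v_0\in E_\lambda$,*
$$\|v_0\|_{L^2(M)}\le Ce^{C\lambda}\|B_\sigma v\|_{L^2((-1,1)\times\Sigma)}. \tag{5.1}$$

### 5.1 Traces on a random hypersurface

**Lemma 5.2.** *Almost surely, the following holds for all large integers $\lambda$, with $\kappa=e^{-\lambda^{2/3}}$. Let $u\in E_\lambda$ be real, with $\|u\|_{L^2}\le e^{\lambda^2}$. Let $x\in\Sigma$ be at distance at least $1/\lambda$ from the boundary of $\Sigma$. Suppose that*
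$$\|u\|_{C^4(B(x,\kappa))}\le1,\qquad|\Delta u(x)|+|\nabla\Delta u(x)|\ge\kappa .$$
*Then there is $y\in\Sigma\cap B(x,\kappa)$ with $|u(y)|\ge e^{-\lambda}$ and $|\partial_\nu u(y)|\ge e^{-\lambda}$.*

*Proof.* Approximate $u$ within $e^{-2\lambda}$ in $C^4$, and $x$ within $\kappa^2$, by elements of fixed nets. Since $\dim E_\lambda\le C\lambda^n$, there are at most $\exp(C\lambda^{n+2})$ pairs. Fix one such pair, and call it again $(u,x)$.

In local coordinates, there are a unit vector $e$ and $j\in\{1,2,3\}$ such that $|\partial_e^ju|\ge c\kappa$ on $B(x,c\kappa)$. Apply the one-dimensional sublevel set estimate to $u$ and to $\partial_eu$. It shows that
$$X=\{y\in B(x,c\kappa):\ \min(|u(y)|,|\nabla u(y)|)\le e^{-\lambda/2}\}$$
has volume at most $e^{-\lambda/7}$.

Choose $k$ with $2^{-k}\le\kappa^2<2^{1-k}$. Then $a=k^{-k}=e^{-o(\lambda)}$. Within $c'\kappa$ of the projection of $x$, with $c'$ small, there are at least $c/\kappa$ points $q\in\mathcal Q_k$ with disjoint cells. Freeze all the other coefficients. We may assume that $\Sigma$ passes within $\kappa^2$ of $x$ for some value of the free ones. Then the parts of $\Sigma$ over these cells always lie in $B(x,c\kappa)$.

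For $y'\in B(q,2^{-k})$, the jet $(f(y'),df(y'))$ has density at most $Ca^{-n}$. Let $y$ be the point of $\Sigma$ over $y'$. If $y\notin X$ and $|\partial_\nu u(y)|\le2e^{-\lambda}$, then the normal lies within $Ce^{-\lambda/2}$ of a hyperplane determined by $y$. Hence the probability that $y\in X$ or $|\partial_\nu u(y)|\le2e^{-\lambda}$, averaged over $y'$, is at most
$$Ca^{-n}\big(2^{k(n-1)}e^{-\lambda/7}+e^{-\lambda/2}\big)\le\tfrac12 .$$
So each cell provides a point where both traces exceed $2e^{-\lambda}$, with probability at least $\frac12$, independently of the other cells. All cells fail with probability at most $2^{-c/\kappa}$. A union bound and the Borel–Cantelli lemma finish the proof. ∎

### 5.2 From two traces to one

*Proof of Proposition 5.1.* Fix $\omega$ as in Lemma 5.2. Constants may now depend on $\omega$. We may assume that $\lambda$ is a large integer, and that $v_0$ is real with $\|v_0\|=1$. Let $v_0'$ be the component of $v_0$ orthogonal to $\ker\Delta$. If $\|v'_0\|\le e^{-C_1\lambda}$ with $C_1$ large, then $\sigma=0$, the function $v$ is close to a fixed nonzero multiple of $\pm s$, and (5.1) is clear. So we assume $\|v_0'\|\ge e^{-C_1\lambda}$.

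Fix a small closed disc $\Sigma'\subset\operatorname{Int}\Sigma$, and put $\Gamma=[-\frac14,\frac14]\times\Sigma'$. We use two known estimates. The first is the two-trace inequality [GL, Lemma 5.13]: for $w_0\in E_\lambda$ and the corresponding function $w$,
$$\|w_0\|\le Ce^{C\lambda}\big(\|w\|_{L^2(\Gamma)}+\|\partial_\nu w\|_{L^2(\Gamma)}\big). \tag{5.2}$$
The second is the Hölder stability of the elliptic Cauchy problem, [Li, Lemma 4.3] or [ARRV, Theorem 1.7]. After flattening $\Sigma$, rescaling, and using interior estimates, it takes the following form. There are $\Lambda>4$, $\theta\in(0,1)$, $\rho_0>0$ and $C$ such that, if $p\in\Gamma$, $\rho\le\rho_0$ and $(\partial_s^2+\Delta)w=0$ in $B(p,\rho)$, then
$$\sup_{B(p,\rho/\Lambda)}|w|\le C\Big(\sup_{B(p,\rho/2)\cap(\mathbb R\times\Sigma)}\big(|w|+|\partial_\nu w|\big)\Big)^\theta\Big(\sup_{B(p,\rho)}|w|\Big)^{1-\theta}. \tag{5.3}$$

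For $1\le j\le\lceil\sqrt\lambda\rceil+1$, put
$$w_j=\partial_s^{2j}v=(-\Delta)^jv,\qquad\rho_j=\rho_0(2\Lambda)^{-j},\qquad m_j=\sup\{|w_j(p)|:\operatorname{dist}(p,\Gamma)\le\rho_j\}.$$
Interior estimates and (5.2) give $e^{-C\lambda}\le m_j\le e^{C\lambda}$. Hence for some $j\le\lceil\sqrt\lambda\rceil$,
$$m_{j+1}\ge e^{-C\sqrt\lambda}m_j .$$
Choose $p\in\Gamma$ such that the supremum of $|w_{j+1}|$ on $B(p,\rho_{j+1})$ is $m_{j+1}$. By interior estimates,
$$\|w_j\|_{C^4(B(p,\rho_j/2))}\le e^{C\sqrt\lambda}m_j .$$
Apply (5.3) to $w_{j+1}=-\Delta w_j$, with $\rho=\rho_j/2$. It gives a point $(s_0,x)\in B(p,\rho_j/4)$, with $x\in\Sigma$, at which
$$|\Delta w_j|+|\partial_\nu\Delta w_j|\ge e^{-C\sqrt\lambda}m_j .$$
So Lemma 5.2 applies to $w_j(s_0,\cdot)$ divided by $e^{C\sqrt\lambda}m_j$. It yields $y\in\Sigma$, close to $\Sigma'$, with $|B_\sigma w_j(s_0,y)|\ge e^{-C\lambda}$.

The function $G(s)=B_\sigma v(s,y)$ is entire, and is bounded by $e^{C\lambda}$ on $|s|\le3$. We have shown that $|G^{(2j)}(s_0)|\ge e^{-C\lambda}$. Since $(2j)!\le e^{C\lambda}$, Cauchy's estimate and the two-constants theorem give
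$$\sup_{[-1/2,1/2]}|G|\ge e^{-C\lambda}.$$
The first derivatives of $B_\sigma v$ are bounded by $e^{C\lambda}$. This pointwise bound therefore implies (5.1). ∎

*Proof of Theorem 1.5.* By [GL, Lemma 5.2], $B_\sigma$ is an admissible observation for the heat semigroup on $H^1_0(M)$. Lemmas 5.9 and 5.11 of [GL] are a form of the Lebeau–Robbiano method [LR]. They state that, for any admissible observation, (5.1) implies
$$\|e^{T\Delta}u_0\|_{H^1}\le Ce^{C/T}\|B_\sigma e^{t\Delta}u_0\|_{L^2((0,T)\times\Sigma)}\qquad\text{for all }T>0 .$$
The $L^2$ and $H^1$ norms on $E_\lambda$ differ by a factor that is absorbed in $e^{C\lambda}$. The theorem follows by duality. ∎

*Proof of Theorem 1.1.* Taking $v_0=\phi$ in (5.1) gives (1.2). The bound (1.3) follows from Theorem 1.4(ii), applied to $e^{i\lambda t}\phi$, and from Appendix A. ∎

## Appendix A. Metrics with few loops

**Negative curvature.** There are finitely many closed geodesics of length at most $L$. Passing to the universal cover shows that the number of geodesic loops of length at most $2/\theta$ at a point is bounded by a constant $C_\theta$.

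Suppose that a segment of length $L$ with injective velocity passes $p$ times through a point. Its $p-1$ successive loops are distinct, and at most $\theta L/2$ of them are longer than $2/\theta$. Hence $p\le\theta L/2+C_\theta+1$, which is at most $\theta L$ for $L$ large.

**Generic metrics.** By the bumpy metric theorem [An], for a residual set of metrics all closed geodesics are nondegenerate. Such metrics have finitely many closed geodesics of bounded length. It remains to show that, generically, no segment with injective velocity passes five times through one point.

Fix an auxiliary Riemannian distance on $TM$. Let $\mathcal M_j$ be the set of metrics having a unit speed geodesic $\gamma$ and times $0=t_0<\dots<t_4\le j$ such that
$$\gamma(t_i)=\gamma(0),\qquad t_{i+1}-t_i\ge1/j,\qquad\operatorname{dist}(\dot\gamma(s),\dot\gamma(t))\ge|s-t|/j\ \text{ on }[0,t_4].$$
Each $\mathcal M_j$ is closed, and their union contains all the metrics to be excluded. We show that $\mathcal M_j$ has empty interior.

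Let $g\in\mathcal M_j$, and consider one such configuration. A geodesic cannot retrace itself backwards, so the self-intersections of $\gamma$ are isolated. Each arc $\gamma((t_{i-1},t_i))$ therefore contains a subarc that the rest of $\gamma$ does not meet.

Perturb $g$ by a conformal factor $e^{2s\varphi}$, where $\varphi$ is supported near this subarc and vanishes on $\gamma$. The variation field solves
$$J''+R(J,\dot\gamma)\dot\gamma=\nabla\varphi,$$
and vanishes before the subarc. The normal field $\nabla\varphi$ is arbitrary on the subarc, and a nonzero Jacobi field cannot vanish on an interval. So $J(t_i)$ can be any normal vector. Varying $t_i$ supplies the tangential direction.

It follows that the map
$$(\text{metric},\text{initial direction},t_1,\dots,t_4)\longmapsto(\gamma(0),\gamma(t_1),\dots,\gamma(t_4))$$
is transverse to the diagonal of $M^5$, which has codimension $4n$. The configurations of $g$ form a compact set. So one finite-dimensional family of perturbations, of dimension $p$ say, gives transversality near all of them.

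Near this compact set, the solutions form a manifold of dimension $p+(2n-1)+4-4n<p$. Its projection to the parameter space is a null set. All configurations of nearby metrics lie near this compact set. Hence there are metrics outside $\mathcal M_j$ arbitrarily close to $g$. ∎

## Appendix B. About $\mathcal T$GCC: proof of Proposition 1.6

Take an arc of the equator of length $5\pi/4$, and a short meridian arc that crosses the equator away from it. Every great circle other than the equator crosses the first arc transversally, and the equator crosses the second. So $\mathcal T$GCC holds, and the total length is less than $2\pi$. Both properties are open. They persist when the arcs are bent slightly, so as to have nonvanishing curvature.

Let $\Sigma$ be any such pair of arcs. Extend the arcs slightly, to lengths $L_1,L_2$, and choose $\varepsilon>0$ with $(1+\varepsilon)(L_1+L_2)<2\pi$. Let $\phi$ be a spherical harmonic of degree $l$. On each extended arc, multiply $B_\sigma\phi$ by a cutoff equal to $1$ on the original arc, and expand in a Fourier series.

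Since $\phi$ is microlocalized at $|\xi|=l$, the frequencies above $(1+\varepsilon)l$ contribute $O(l^{-\infty})\|\phi\|$. The number of remaining coefficients is at most
$$(1+\varepsilon)\,l\,(L_1+L_2)/\pi+2,$$
which is less than $2l+1$ for large $l$. The space of spherical harmonics of degree $l$ has dimension $2l+1$, so some normalized $\phi_l$ annihilates all these coefficients. ∎
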